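\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Random complex polynomial vector fields]{The combinatorial class of a random complex polynomial vector field in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 60C05, 30C15, 05A16}

\begin{document}

\begin{abstract}
The parameter space of monic and centered complex polynomial vector fields of degree $d$ is divided into about $11.09^d$ combinatorial classes, of which about $4^d$ are structurally stable. These counts do not say which phase portraits are met when the polynomial itself is chosen at random.

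We answer this question for large $d$, and the answer is universal. For independent roots with an arbitrary density, for the Ginibre ensemble, and for Gaussian Weyl and Kostlan polynomials, the tree of Douady, Estrada and Sentenac has the local statistics of a preferential attachment tree. In particular, the proportion of equilibrium points at which exactly $k$ separatrices land tends to $4/(k(k+1)(k+2))$.

We also count the classes which carry the volume. For Lebesgue measure on roots in the unit disk their number is $e^{hd+o(d)}$, where $h$ is explicit and $e^h=3.225\ldots$.

The proof orders the brackets of the combinatorial invariant by the sizes of the residues, and shows that a small displacement of one root shifts one bracket by one step.
\end{abstract}

\maketitle

\section{Introduction}

The space $\Xi_d\simeq\C^{d-1}$ of monic and centered vector fields $\dot z=P(z)$ of degree $d$ is partitioned into combinatorial classes, which record the phase portrait together with a labelling of the separatrices. Douady, Estrada and Sentenac \cite{DES} showed that the structurally stable classes correspond to plane trees and are counted by the Catalan number $C_{d-1}$. Branner and Dias \cite{BD} classified the remaining fields. Dias \cite{Dias} enumerated all classes by means of bracketings and found a limit law for the dimension of a uniformly chosen class, and Tomasini \cite{Tom} enumerated them up to rotation.

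To understand $\Xi_d$ one also needs to know how its volume is shared among the classes. We study two forms of this question. The \emph{local problem} is to find the frequency of each finite pattern in the phase portrait of a random $P$. The \emph{counting problem} is to find how many classes are needed to carry a fixed part of the probability.

We solve the local problem for every law on the roots which satisfies two conditions on the behavior of a single root; such laws will be called \emph{admissible}. They include independent roots with any density, Ginibre eigenvalues, and the roots of Weyl and Kostlan polynomials. In all cases, every finite pattern occurs in the tree of $P$ with the same limiting frequency as in the linear preferential attachment tree \cite{BA}. In particular,
\[
\frac1d\,\#\{\text{equilibrium points at which exactly $k$ separatrices land}\}\longrightarrow\frac{4}{k(k+1)(k+2)}
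\]
in probability (Theorem \ref{main}). For a uniformly chosen stable class the limit is $2^{-k}$ \cite{Ald}, so a typical vector field does not look like a typical class. For the counting problem, we prove that $e^{hd+o(d)}$ classes suffice for every admissible law, where
\begin{equation}\label{h}
h=\log 2+\sum_{k\ge1}\frac{2\log k}{4k^2-1},\qquad e^h=3.225\ldots,
\end{equation}
and that this is sharp for Lebesgue measure on roots in the unit disk (Theorem \ref{count}).

The closest earlier work is that of Epstein, Hanin and Lundberg \cite{EHL}. They compared a uniformly chosen lemniscate tree with the lemniscate tree of a polynomial with independent roots, and proved that the latter has few branch points. Probabilities of phase portraits were computed for real homogeneous fields of degree at most three in \cite{CGM}. We know of no earlier result on $\dot z=P(z)$ for random $P$ of large degree. Our local approximation near a root is the one behind the pairing of zeros and critical points \cite{Han}. The description of preferential attachment by nested pairs is that of Janson \cite{Jan}, and the passage from means to frequencies follows ideas of Aldous \cite{Ald}.

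After the definitions (Section \ref{background}), we show that most roots determine a pair of brackets and that these pairs are nested according to the sizes of the residues (Section \ref{setup}). Moving one root gives a recursion equation, from which the frequencies are obtained in closed form (Section \ref{closed}). The counting problem is treated in Section \ref{asymptotic}. Admissibility of the examples is checked in Section \ref{examples}, and Section \ref{alternative} lists some problems which remain open.

\section{Background and Definitions}\label{background}

\subsection{Zones and Trees}
We refer to \cite{DES,BD} for this subsection. Translations do not change the class, so we consider all monic $P$. There are $2d-2$ \emph{separatrices} $s_\ell$, $\ell\in\mathbb Z/(2d-2)$, which reach infinity in the directions $\pi\ell/(d-1)$. The access to infinity between $s_{\ell-1}$ and $s_\ell$ is an \emph{end}, which we identify with its label $\ell$.

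We call $P$ \emph{stable} if its roots are simple and no separatrix is homoclinic. A homoclinic separatrix forces a proper partial sum of the residues $1/P'(v)$ to be imaginary, so almost every $P$ is stable. For stable $P$, each separatrix lands at a sink or a source. The separatrices cut the plane into $d-1$ \emph{zones}, each swept out by trajectories from a source to a sink.

\begin{theo}[\cite{DES}, \cite{BD}]\label{DES}
Let $P$ be stable. One trajectory from each zone, together with the roots, forms a plane tree $T_P$. The landing points of $s_0,\dots,s_{2d-3}$ are the successive vertices of the contour walk of $T_P$, and the class of $P$ is given by $T_P$ and the starting corner of this walk. Within its class, $P$ is determined up to translation by the numbers $\pm2\pi i\sum 1/P'(v)$, one for each edge, where the sum is over the roots on one side of the edge and the sign makes the imaginary part positive.
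\end{theo}

Thus the degree of a root in $T_P$ is the number of separatrices which land there.

\subsection{Branches}
When an edge of $T_P$ is deleted, a component with fewer than $d/2$ vertices is called a \emph{branch}. It is a rooted plane tree, and we call its root vertex its \emph{top}. Two branches are nested or disjoint, and a vertex is the top of at most one branch. Let $N_t$ be the number of branches isomorphic to a given rooted plane tree $t$.

Suppose $t$ has $|t|=k$ vertices. Let $\deg t$ be the number of children of its top, and put $\gamma(t)=\prod_{v\in t}k_v$, where $k_v$ counts $v$ and its descendants. There are $k!/\gamma(t)$ orderings of the vertices in which each comes after its children, and these numbers add up to $(2k-3)!!$ over all $t$ of size $k$. Define
\begin{equation}\label{q}
q(t)=\frac{2}{(2k+1)!!}\,\frac{k!}{\gamma(t)},\qquad\text{so that}\qquad\sum_{|t|=k}q(t)=\frac2{4k^2-1}.
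\end{equation}
The ordered trees have exponential generating function $y=1-\sqrt{1-2z}$, and those with $\deg t=j$ have generating function $\int_0^z y^j\,dz$. Since $\int_0^{1/2}z^{k-1}(1-y)\,dz=(k-1)!/(2k+1)!!$, we get
\begin{equation}\label{deg}
\sum_{\deg t=j}q(t)=2\int_0^1y^j(1-y)^2\,dy=\frac4{(j+1)(j+2)(j+3)}.
\end{equation}
In particular $\sum q(t)=1$ and $\sum q(t)\deg t=1$.

The \emph{preferential attachment tree} $R_k$ is grown from one vertex by repeatedly attaching a leaf in a uniformly chosen corner. It equals $t$ with probability proportional to $1/\gamma(t)$. Write $n_t(t')$ for the number of vertices of $t'$ whose tree of descendants is $t$. We use the known law of large numbers
\begin{equation}\label{lln}
\E\,\bigl|n_t(R_k)/k-q(t)\bigr|\longrightarrow0\qquad(k\to\infty);
\end{equation}
see \cite{HJ}. (The plane version follows from the unordered one, because the children of each vertex are in independent uniform order.)

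\subsection{Admissible Ensembles}
For a simple root $v$ of $P$, let $w$ run over the other roots and put
\[
M_v=\sum_w\frac1{v-w},\qquad F_v(u)=\frac{M_v\,P(v+u/M_v)}{P'(v)}=u\prod_w\Bigl(1+\frac u{M_v(v-w)}\Bigr).
\]
We call $u=M_v(z-v)$ the \emph{local coordinate} at $v$. In it the vector field is $\dot u=P'(v)F_v(u)$.

\begin{defn}
For each $d$, let $P=\prod(z-\zeta_j)$, where $(\zeta_1,\dots,\zeta_d)$ has a symmetric density $p_d$ on $\C^d$. Write $M=M_{\zeta_1}$. The ensemble is \emph{admissible} if the following limits hold in probability as $d\to\infty$.
\begin{itemize}
\item[(A1)] $F_{\zeta_1}(u)\to ue^u$, locally uniformly in $u$.
\item[(A2)] For each real $\theta$, $\ p_d(\zeta_1+i\theta/M,\zeta_2,\dots,\zeta_d)/p_d(\zeta_1,\dots,\zeta_d)\to1$.
\end{itemize}
\end{defn}

By (A1) we may fix $\eps_d\to0$ so slowly that, with probability tending to one, $v=\zeta_1$ satisfies
\begin{equation}\label{close}
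|F_v(u)-ue^u|\le\eps_d\qquad\text{for }|u|\le1/\eps_d.
\end{equation}

\begin{lem}\label{tv}
In an admissible ensemble, replacing $\zeta_1$ by $\zeta_1+i\theta/M$ changes the law of the roots by $o(1)$ in total variation. Moreover, $\arg P'(\zeta_1)$ is asymptotically uniform.
\end{lem}

\begin{proof}
Fix the other roots, regard $M$ as a function of $z=\zeta_1$, and put $\sigma(z)=z+i\theta/M(z)$. The logarithmic derivative of $F_z(u)/u$ is $M(z+u/M(z))/M(z)$. If \eqref{close} holds at $z$, this tends to $1$ locally uniformly, so $\sigma'=1+o(1)$ on the disk of radius $2|\theta/M(z)|$ about $z$. Two such points with the same image both lie in the larger of their two disks, and hence coincide.

So, on an event of probability $1-o(1)$, the move is injective, has Jacobian $1+o(1)$, and multiplies $p_d$ by $1+o(1)$. This proves the first claim. The move multiplies $P'(\zeta_1)$ by $F_{\zeta_1}(i\theta)/(i\theta)\to e^{i\theta}$, so every limit law of the argument is invariant under rotations.
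\end{proof}

\section{Setup of the Bracketing}\label{setup}

Until Subsection \ref{recursion} there is no randomness. We fix $\eta\in(0,1)$ and an even integer $L$, and put $K=L+1$. All polynomials are stable. The \emph{size} $r_v>0$ and the \emph{phase} $\alpha_v\in(-\pi/2,\pi/2)$ of a root are defined by
\[
P'(v)=\pm\, e^{-i\alpha_v}/r_v .
\]
A root is \emph{good} if it satisfies \eqref{close} and $|\alpha_v|\le\pi/2-\eta$.

Every statement below is meant for all sufficiently large $d$, and every limit is uniform in $P$ and in the good roots involved. We therefore argue along sequences with $d\to\infty$ and pass freely to subsequences. Lemmas \ref{cross} and \ref{gates} use only that $F_v\to ue^u$ and $\lim|\alpha_v|\le\pi/2-\eta$, so they also apply to such \emph{asymptotically good} sequences of roots. For two of them, Hurwitz's theorem gives
\begin{equation}\label{far}
|v-w|\min(|M_v|,|M_w|)\to\infty\qquad(v\ne w).
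\end{equation}

\subsection{The Model Vector Field}
Let $E(u)=\int_u^{+\infty}e^{-x}\,dx/x$, so that $dE=-du/(ue^u)$. Recall that $E(u)+\log u$ is entire, and that $E(u)=(1+O(1/u))/(ue^u)$ as $u\to\infty$ with $|\arg u|\le\pi$.

\begin{lem}\label{model}
There are $\rho\in(0,1)$ and an injective holomorphic function $U$ on $\Re s>-\log(20\rho)$ such that $E(U(s))=e^{-s}$ and $U(s)=s-\log s+o(1)$ as $s\to\infty$. The function $\chi(\tau)=U(-\log\tau)$ extends from the small $\tau$ with $\Re\tau>0$ to a holomorphic $2\pi i$-periodic function on $\Re\tau>0$, which tends to $0$ as $\Re\tau\to\infty$.
\end{lem}

\begin{proof}
The first assertion follows from the asymptotic formula and Rouch\'e's theorem. For the second, $Z=e^{-E}$ is entire, $Z(0)=0$, and $Z'=Z/(ue^u)$ has no zeros. Continue the inverse branch which fixes $0$ along a radius of the unit disk. If this fails at an interior point, we obtain a path $u\to\infty$ of finite length for the metric $|du|/|ue^u|=|dZ/Z|$. Along it $1/(ue^u)$ has finite variation, and its limit is $0$ because the Euclidean length is infinite. Hence $E\to0$ and $Z\to1$, a contradiction.

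So $Z^{-1}$ is holomorphic on the unit disk. The function $Z^{-1}(e^{-\tau})$ agrees with $\chi$ for small $\tau>0$, since both invert $E:(0,\infty)\to(0,\infty)$.
\end{proof}

For real $\beta$, the function
\[
\psi_\beta(\xi)=U(i\beta-\log\xi)\qquad\text{solves}\qquad u'=-e^{-i\beta}ue^u
\]
on the universal cover of $0<|\xi|<20\rho$. It tends to infinity at $\xi=0$. Since $U$ is injective, it does not close up around $0$; we call this a \emph{logarithmic singularity}. We shall often consider solutions of $u'=-e^{-i\beta}F_v(u)$ whose initial values converge. Continuous dependence on parameters gives two principles.
\begin{itemize}
\item[(C)] If the limit solution continues along a path, so do the approximating solutions, and they converge near the path.
\item[(M)] The approximating solutions cannot be holomorphic on a fixed domain which contains such a path together with a logarithmic singularity at its endpoint. Indeed, they would close up around that point, and by (C) so would their limit.
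\end{itemize}

\subsection{Transversals and Gates}
For an end $f$ put $\omega_f=(-1)^fi$. The function $\int_z^\infty dw/P(w)\sim z^{1-d}/(d-1)$ maps the end onto a half-disk bisected by the direction $\omega_f$. Inverting it, we get a solution $\Psi_f(x)$ of
\[
\Psi_f'=-\omega_fP(\Psi_f),\qquad\Psi_f(x)\to\infty\ \text{ as }x\to0,
\]
defined for small $x$ with $\Re x>0$. The negative and positive imaginary axes parametrize $s_f$ and $s_{f-1}$ respectively. Put
\[
D(a)=\{0<|x|<a,\ |\arg x|<\pi/2\},\qquad\Sigma(a)=\{0<|x|<a,\ |\arg x|<(\pi-\eta)/2\}.
\]
Let $\kappa(f)\le\lambda(f)$ be the suprema of the $a$ for which $\Psi_f$ extends holomorphically to $D(a)$ and to $\Sigma(a)$ respectively.

The \emph{transversal} of $f$ is the arc $V_f=\Psi_f((0,\kappa(f)/2))$. Its \emph{positive side} is the side of $s_f$. Distinct transversals are disjoint. Indeed, let $\Psi_f(x)=\Psi_g(x')$. If $\omega_f=\omega_g$, following both solutions backwards gives $x=x'$ and $f=g$. If $\omega_f=-\omega_g$, both solutions blow up at time $x+x'$, which contradicts $x+x'<(\kappa(f)+\kappa(g))/2$.

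Let $v$ be good, and put $\beta_n=\alpha_v+(n-\frac12)\pi$. In the local coordinate, $\xi\mapsto\Psi_f(r_v\xi)$ solves $u'=-e^{-i\beta_n}F_v(u)$, where the parity of $n$ is determined by that of $f$ and changes with it.

\begin{defn}
The \emph{bar} $A_v$ is the arc $u=\psi_\beta(\rho)$, $\beta_{-K}-1\le\beta\le\beta_K+1$, oriented by increasing $\beta$. For $|n|\le K$, the \emph{gate} $(v,n)$ is the subarc $|\beta-\beta_n|\le1$. An end $f$ \emph{passes} this gate if $\Psi_f(x)$ lies on it for some $0<x<\lambda(f)/2$.
\end{defn}

By \eqref{far}, the bars of distinct good roots are disjoint.

\begin{lem}\label{cross}
Suppose $\Psi_f(x)\in A_v$ with $0<x<\lambda(f)/2$. Then $x/r_v\to\rho$, the point lies on a gate $(v,n)$, and $\Psi_f(r_v\xi)\to\psi_{\beta_n}(\xi)$ near $\xi=\rho$ in the local coordinate. In particular, there is only one such $x$, and the bar crosses the curve there transversally towards its positive side.
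\end{lem}

\begin{proof}
Let $x/r_v\to X\in[0,\infty]$. Near $y=0$, the solutions $\Psi_f(x+r_vy)$ converge to a model solution with a logarithmic singularity at a point $y_*$ with $|y_*|=\rho$. If $X\ge10\rho$, they are holomorphic on $|y|<3\rho$, which contradicts (M). So $X<10\rho$.

The solutions blow up at $y=-x/r_v$. By (C), the segment $[-X,0]$ must contain $y_*$, and so $y_*=-\rho$. If $X>\rho$, they are holomorphic on a fixed neighborhood of $[-\rho,0]$, which again contradicts (M). Hence $X=\rho$ and the limit is some $\psi_{\beta_n}$. In the coordinate $s=i\beta_n-\log\xi$ the bar is vertical and the limit curve is horizontal, which gives the last assertion.
\end{proof}

\begin{lem}\label{gates}
Let $v\ne w$ be good roots.
\begin{itemize}
\item[(a)] For $|n|\le K$, exactly one transversal meets the gate $(v,n)$. Its end $f_n(v)$ satisfies $\kappa(f_n(v))\ge9\rho r_v$.
\item[(b)] If an end passes a gate of $v$ and a gate of $w$, then $|\log(r_w/r_v)|\to\infty$.
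\item[(c)] If an end passes $(v,0)$ or $(v,1)$, and also a gate of $w$, then $r_w/r_v\to0$.
\item[(d)] The separatrices $s_{f_0(v)}$ and $s_{f_1(v)-1}$ land at $v$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Phi$ solve $u'=-e^{-i\beta_n}F_v(u)$ with $\Phi(\rho)=\psi_{\beta_n}(\rho)$. Let $b$ be the infimum of the $b'\in[-\rho,\rho/2]$ such that $\Phi$ is holomorphic on $\{|\xi|<10\rho,\ \Re\xi>b'\}$. By (C) and (M), $b\to0$. The chord $\Re\xi=b$ contains a singular point $\xi_*$ of $\Phi$, and $\xi_*\to0$ by (C). At $\xi_*$ the solution tends to infinity, since otherwise Cauchy's existence theorem would extend it. Therefore $\Phi(\xi_*+x/r_v)=\Psi_f(x)$ for some end $f$. This end has $\kappa(f)\ge9\rho r_v$, and $V_f$ meets the gate.

Suppose $V_f$ and $V_g$ both meet the gate. By Lemma \ref{cross}, $\Psi_g(x)=\Psi_f(x+x_0)$ near $x=\rho r_v$, with $x_0=o(r_v)$. We may assume $\Re x_0\ge0$. Then $\Psi_f$ blows up at $x_0$, so $\Re x_0=0$. If $x_0\ne0$, one of the separatrices bounding $f$ is homoclinic. So $x_0=0$ and $f=g$.

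(b) Otherwise we may assume that $r_w/r_v$ has a limit in $(0,1]$. By Lemma \ref{cross} and (C), the point where the end passes the gate of $w$ is bounded in both local coordinates. This contradicts \eqref{far}.

(c) Let $f$ pass $(v,n)$ with $n\in\{0,1\}$. Then $\psi_{\beta_n}(\xi)=\chi(\xi e^{-i\beta_n})$ on the half-plane $\Re(\xi e^{-i\beta_n})>0$. By periodicity, this function has a logarithmic singularity at $\xi=2\pi e^{i\alpha_v}$, where $\xi e^{-i\beta_n}=\pm2\pi i$. That point lies in $\Sigma(7)$. It is reached from $\rho$ inside $\Sigma(7)$ by following the circle $|\xi|=\rho$ into the half-plane and then a segment. Hence $\lambda(f)\le7r_v$ by (M). Since $f$ passes a gate of $w$ at a time asymptotic to $\rho r_w$, we get $r_w=O(r_v)$. Now apply (b).

(d) For $f=f_0(v)$, continue $\Psi_f(r_v\xi)$ along a quarter circle from $\rho$ to $-i\rho$, and then along $\xi=-iy$, $y\ge\rho$. This ray parametrizes $s_f$. On it the limit solution is $\chi(ye^{-i\alpha_v})$, which tends to $0$. Along the ray the equation is $du/dy=-e^{-i\alpha_v}F_v(u)$, so a fixed small disk about $0$ is attracted to $0$. By (C), $s_f$ lands at $v$. For $f_1(v)$ use the ray $\xi=iy$.
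\end{proof}

We say that $v$ \emph{owns} $f_0(v)$ and $f_1(v)$. These two ends will be the opening and closing brackets of $v$. By (c), an end passes at most one gate of the form $(v,0)$ or $(v,1)$; in particular it has at most one owner. From now on we view the ends as points on a circle, and intervals of ends are taken counter-clockwise.

\begin{lem}\label{planar}
Let $v$ and $w$ be good roots.
\begin{itemize}
\item[(a)] The ends $f_{-K}(v),\dots,f_K(v)$ are distinct, alternate in parity, and are in counter-clockwise order.
\item[(b)] No two chords of the form $\{f_n(v),f_{n+1}(v)\}$ cross.
\item[(c)] If $f=f_n(v)=f_{n'}(w)$ with $|n|,|n'|<K$ and $r_w<r_v$, then $f_{n'+1}(w)\in(f,f_{n+1}(v)]$ and $f_{n'-1}(w)\in[f_{n-1}(v),f)$.
\end{itemize}
\end{lem}

\begin{proof}
The bar $A_v$ meets exactly the transversals of the ends $f_n(v)$, once each. Follow the transversal of $f_n(v)$ from infinity to the bar, then the bar to the transversal of $f_{n+1}(v)$, and return along it to infinity. This simple curve meets no other transversal. It bounds a domain $\Delta$ which contains the transversals of the ends in $(f_n(v),f_{n+1}(v))$, while the transversals of the ends in $(f_{n+1}(v),f_n(v))$ lie outside. The domain lies on the positive side of the first transversal and on the negative side of the second. Hence the rest of $A_v$ is outside $\Delta$, which gives (a). Chords with four distinct endpoints have disjoint curves, which gives (b).

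In (c), $A_w$ crosses $V_f$ earlier than $A_v$ does, by Lemmas \ref{cross} and \ref{gates}(b). So it enters $\Delta$. It cannot cross $A_v$, and hence the next transversal it meets is that of an end in $(f,f_{n+1}(v)]$. The other assertion is symmetric.
\end{proof}

\subsection{Valid Windows}
So far we know nothing about the part of the plane far from the good roots. We control it by counting. Let $G$ be the set of good roots, and let $\mathcal C$ be the set of chords
\[
\{f_n(v),f_{n+1}(v)\},\qquad v\in G,\quad n\in\{-1,0,1\}.
\]
Each of these contains an end owned by $v$, so by Lemma \ref{gates}(c) they are distinct and $|\mathcal C|=3|G|$. A non-crossing family of chords joining ends of opposite parity has at most $3d-5$ members, the number of edges in a dissection of a $(2d-2)$-gon into quadrilaterals.

Call $\{f,f+j\}$ a \emph{missing chord} if $j$ is odd, $0<j<L$, and it neither belongs to $\mathcal C$ nor crosses a member of $\mathcal C$. A missing chord crosses at most $L^2$ others. Hence there are at most $3(L^2+1)(d-|G|)$ missing chords.

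\begin{defn}
An end is \emph{regular} if it is $f_n(v)$ for some good $v$ and $n\in\{0,1\}$, no other end passes the gate $(v,n)$, and it is not an endpoint of a missing chord. A \emph{window} is an interval of $2k\le L$ consecutive regular ends. A good root is \emph{safe} if all ends within distance $L$ of the two ends it owns are regular.
\end{defn}

At most $2(d-|G|)$ ends have no owner. A second end passing a gate $(v,0)$ or $(v,1)$ has no owner, and passes no other such gate. Therefore
\begin{equation}\label{irregular}
\#\{\text{ends which are not regular}\}+\#\{\text{roots which are not safe}\}=O_L(d-|G|).
\end{equation}

List the owners of the ends of a window as $v_1,v_2,\dots$ in order of increasing size, breaking ties arbitrarily.

\begin{prop}\label{code}
Let $0\le j<k$. Suppose each of $v_1,\dots,v_j$ owns two ends of the window, and let $g_1<\dots<g_m$, $m=2k-2j$, be the remaining ends. Then there is $a\in\{0,\dots,m\}$ such that
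\[
g_i=f_{i-a}(v_{j+1})\qquad(1\le i\le m).
\]
Moreover, the size of $v_{j+1}$ is $o(r_w)$ for every later owner $w$.
\end{prop}

\begin{proof}
We use induction on $j$ and write $v=v_{j+1}$. Let $f<f'$ be two consecutive remaining ends.

An end $g\in(f,f')$ is $f_n(w)$ for some $w\in\{v_1,\dots,v_j\}$ and $n\in\{0,1\}$. When $w$ was treated, $f$ and $f'$ still remained, so by induction $f_{n\pm1}(w)\in[f,f']$. In particular the other end owned by $w$ lies in $(f,f')$, and it follows that $f'-f$ is odd. A chord of $\mathcal C$ at $g$ comes from $w$ or from a smaller root, by Lemma \ref{gates}(c). By Lemma \ref{planar}(c), its other endpoint is in $[f,f']$.

So $\{f,f'\}$ crosses no chord of $\mathcal C$. As $f$ is regular, $\{f,f'\}\in\mathcal C$. Thus $f=f_{n'}(v')$ and $f'=f_{n'+1}(v')$, where $v'$ owns $f$ or $f'$. The opposite order is impossible: by Lemma \ref{planar}(a) it would place $2K+1$ ends in the window. Note that $r_{v'}\ge r_v$.

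Now suppose $f=f_n(v)$ with $|n|<K$. Then $f_{n+1}(v)\in(f,f']$. This is clear if $v'=v$, and otherwise follows from Lemmas \ref{gates}(b) and \ref{planar}(c). The ends in $(f,f')$ have owners no larger than $v$, so they pass no gate of $v$. Hence $f_{n+1}(v)=f'$. In the same way, $f'=f_n(v)$ implies $f=f_{n-1}(v)$. Starting from an end owned by $v$ and moving in both directions, we obtain the formula. The last assertion then follows from Lemma \ref{gates}(c).
\end{proof}

Write $a_{j+1}$ for this number $a$. If $0<a<m$, then $v_{j+1}$ owns the adjacent remaining ends $g_a,g_{a+1}$; we erase them and continue. If $a=0$ or $a=m$, then one bracket of $v_{j+1}$ lies outside the window, and we stop. The sequence $(a_1,a_2,\dots)$ is the \emph{code} of the window. It is \emph{complete} if all ends get erased.

\subsection{Moving One Root}
Let $v$ be good, and let $\tilde P$ be obtained by replacing $v$ with $\tilde v=v+i\pi/M_v$. We assume that $\tilde P$ is stable. From $F_v\to ue^u$ we get $\tilde M_{\tilde v}/M_v\to1$ and $\tilde P'(\tilde v)/P'(v)\to-1$. So $\tilde v$ is asymptotically good, and it has asymptotically the same size and phase as $v$. Its local coordinate is $u-i\pi+o(1)$ on bounded sets.

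\begin{lem}\label{move}
\begin{itemize}
\item[(a)] Let $w$ be a good root of $P$ with $r_w=o(r_v)$. Then $w$ is asymptotically good for $\tilde P$, with size asymptotic to $r_w$, and $f_n(w)$ passes the gate $(w,n)$ of $\tilde P$. The same holds with $P$ and $\tilde P$ exchanged.
\item[(b)] The end $f_1(v)$ passes the gate $(\tilde v,0)$ of $\tilde P$.
\end{itemize}
\end{lem}

\begin{proof}
In the local coordinate at $v$ we have $P/\tilde P=u/(u-i\pi)$. Fix a large $R$. A path from the disk $|u|\le R$ to infinity crosses $R<|u|<R+1$, so its length for $|dz|/|P|$ is at least $c_Rr_v$, with $c_R>0$. Hence $\Psi_f(D(2a))$ avoids this disk whenever $2a\le\min(c_Rr_v,\kappa(f))$. Then
\[
H(x)=\int_0^x\frac{P}{\tilde P}\bigl(\Psi_f(y)\bigr)\,dy\qquad\text{satisfies}\qquad|H'-1|\le4/R\ \text{ on }D(2a).
\]
So $H$ is injective and $|H(x)-x|\le4|x|/R$. If $R$ is large in terms of $\eta$, its image contains $\Sigma(a)$. The function $\Psi_f\circ H^{-1}$ solves the equation of $\tilde\Psi_f$ and tends to infinity in the end $f$. Therefore
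\begin{equation}\label{conj}
\tilde\Psi_f=\Psi_f\circ H^{-1}\qquad\text{on }\Sigma(a).
\end{equation}

(a) By \eqref{far}, $\tilde P/P\to1$ locally uniformly in the local coordinate at $w$. So $w$ is asymptotically good for $\tilde P$, with asymptotically the same size, phase and bar. Apply \eqref{conj} with $f=f_n(w)$ and $a=4\rho r_w$, and let $R\to\infty$ slowly. The argument is unchanged when $P$ and $\tilde P$ are exchanged.

(b) Let $f=f_1(v)$. Fix $R$ large and then $\eps>0$ small, and take $a=2\eps r_v$. In the local coordinate at $\tilde v$, the point $\tilde\Psi_f(H(\eps r_v))$ tends to
\[
U(i\beta_1-\log\eps)-i\pi=U(i\beta_0-\log\eps+\delta),
\]
where $\delta\to0$ as $\eps\to0$, by Lemma \ref{model}. Hence $\tilde\Psi_f(r_v\xi)$ converges to $\psi_{\beta_0}(\xi+\xi_0)$ near $\xi=\eps$, where $|\xi_0|/\eps$ is as small as we wish. By \eqref{conj} and (C), $\tilde\Psi_f$ extends to $\Sigma(4\rho r_v)$ and crosses the gate $(\tilde v,0)$ at a time close to $\rho r_v$.
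\end{proof}

\begin{prop}\label{shift}
Let $J$ be a window of $P$ whose code begins with $(a_1,\dots,a_j,a)$, where $a<m=|J|-2j$. Move $v=v_{j+1}$ to $\tilde v=v+i\pi/M_v$, and suppose that $\tilde v$ is safe for $\tilde P$. Then $J$ is a window of $\tilde P$, its $(j+1)$-st owner is $\tilde v$, and its code begins with $(a_1,\dots,a_j,a+1)$. If $a>0$, the same holds with $-i\pi$ and $a-1$.
\end{prop}

\begin{proof}
The end $g_{a+1}=f_1(v)$ passes $(\tilde v,0)$. Since $\tilde v$ is safe, $g_{a+1}=f_0(\tilde v)$, and $J$ is a window of $\tilde P$.

The sizes of $v_1,\dots,v_j$ are $o(r_v)$. By Lemma \ref{move}(a), an end owned by one of them passes the corresponding gate of $\tilde P$. By Lemma \ref{gates}(c), it has the same owner for $\tilde P$. Conversely, if some $g_i$ had an owner of size $o(r_v)$ for $\tilde P$, that root would also own it for $P$, which is impossible.

So the first $j$ owners, their order and their brackets are unchanged, and along a subsequence all other owners have size at least a constant times $r_v$. The next owner is negligible in size compared with all later ones, so it must be $\tilde v$. Since $f_0(\tilde v)=g_{a+1}$, the next entry of the code is $a+1$. The other direction is symmetric.
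\end{proof}

\subsection{Recursion Equation}\label{recursion}
Now let the ensemble be admissible. By (A1) and Lemma \ref{tv},
\[
\E(d-|G|)\le(\eta+o(1))\,d.
\]
Fix a length $2k\le L$. Let $d\cdot\mathcal W(a_1,\dots,a_j)$ be the expected number of windows of this length whose code begins with $(a_1,\dots,a_j)$. We write $\approx$ for equality up to $O_L(\eta)+o(1)$. By \eqref{irregular}, $\mathcal W(\emptyset)\approx2$.

A window whose code begins with $(a_1,\dots,a_j,a)$ is determined by its owner $v_{j+1}$. By symmetry of $p_d$, the number $\mathcal W(a_1,\dots,a_j,a)$ is therefore the probability that $\zeta_1$ is such an owner. Move $\zeta_1$ by $\pm i\pi/M$. By Lemma \ref{tv} and \eqref{irregular}, the new polynomial is stable and the new root is safe with probability $\approx1$. Proposition \ref{shift} and Lemma \ref{tv} then give
\[
\mathcal W(a_1,\dots,a_j,a)\approx\mathcal W(a_1,\dots,a_j,a+1)\qquad(0\le a<m).
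\]
If the code does not stop after $a_j$, the $m+1$ values of $a$ exhaust all possibilities, and we arrive at
\begin{equation}\label{rec}
\mathcal W(a_1,\dots,a_j,a)\approx\frac{\mathcal W(a_1,\dots,a_j)}{2k-2j+1}.
\end{equation}

\section{Closed Forms}\label{closed}

\subsection{Mean Frequencies}
By \eqref{rec}, every complete code of length $k$ satisfies
\[
\mathcal W(a_1,\dots,a_k)\approx\frac2{(2k+1)(2k-1)\cdots3}.
\]
A complete code is a balanced bracketing together with an order of erasure. Suppose that the last pair erased consists of the first and last ends of the window. Then the bracketing describes a rooted plane tree $t$, whose vertices are the owners and whose top is the largest owner. We speak of a \emph{$t$-window}, and let $W_t$ be their number. There are $k!/\gamma(t)$ codes for each $t$, so
\begin{equation}\label{W}
\E W_t/d\approx q(t)\qquad(|t|\le L/2).
\end{equation}
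It remains to compare these brackets with the true phase portrait.

\begin{lem}\label{land}
Each of the $2k-1$ separatrices between the ends of a $t$-window lands at the owner of the innermost pair of brackets which encloses it.
\end{lem}

\begin{proof}
We show by induction on $k$ that this holds for any such bracketing which satisfies Lemma \ref{gates}(d). Let $v$ be the top. The landing points form a piece of the contour walk of $T_P$ which goes from $v$ to $v$ in $2k-2$ steps. Such a piece visits exactly $k$ vertices. By Lemma \ref{gates}(d), these are the $k$ owners.

By induction, the claim holds inside the brackets of each child $w$ of $v$ in $t$. Consider a separatrix enclosed only by the brackets of $v$. It does not land at a child $w$, since the separatrices landing at $w$ have the other parity. Nor does it land at a proper descendant of $w$, because a piece of the contour walk from $w$ to $w$ contains all visits to the other vertices it meets. So it lands at $v$.
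\end{proof}

Thus a $t$-window accounts for $\deg t+1$ separatrices landing at its top. If no other separatrix lands there, the owners form a branch of $T_P$ isomorphic to $t$. Different windows have different tops, so the number of exceptions is at most
\[
Y=2d-2-\sum_{|t|\le L/2}(\deg t+1)W_t .
\]
Let $N_t^*\le N_t$ count the branches isomorphic to $t$ whose top has the largest size in the branch. Then $N_t^*\ge W_t-Y$. Now let $d\to\infty$, then $\eta\to0$, and then $L\to\infty$. Since $\sum(\deg t+1)q(t)=2$, equation \eqref{W} gives $\liminf\E N_t^*/d\ge q(t)$. But $\sum_tN_t\le d$ and $\sum_tq(t)=1$. Hence
\begin{equation}\label{mean}
\E N_t/d\to q(t),\qquad\E(N_t-N_t^*)/d\to0 .
\end{equation}

\subsection{The Local Problem}
Fix $k_0$, and call a branch a \emph{block} if it is maximal among the branches with at most $k_0$ vertices. Blocks are disjoint. The number of blocks is $\sum_{|t|\le k_0}(1-\deg t)N_t$, and they cover $\sum_{|t|\le k_0}N_t$ vertices. So, letting first $d\to\infty$ and then $k_0\to\infty$,
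\begin{equation}\label{blocks}
\frac1d\,\E\bigl(\#\{\text{blocks}\}+\#\{\text{vertices in no block}\}\bigr)\longrightarrow0.
\end{equation}

For $|t'|\le k_0$, the expected number of blocks isomorphic to $t'$, divided by $d$, tends to
\[
q^*(t')=q(t')-\sum_{|t''|\le k_0}q(t'')\,\#\{\text{children of the top of $t''$ with subtree $t'$}\}.
\]
Replacing a subtree $t'$ by another one $t'_1$ of the same size multiplies $\gamma(t'')$ by $\gamma(t_1')/\gamma(t')$. Hence, among trees of size $k$, the number $q^*(t')$ is proportional to $1/\gamma(t')$, as is the law of $R_k$. Put $w_k=k\sum_{|t'|=k}q^*(t')$. Summing over the blocks, we get for $k_0\ge|t|$
\[
\limsup_{d\to\infty}\E\,\Bigl|\frac{N_t}d-q(t)\Bigr|\le\sum_{k\le k_0}w_k\,\E\,\Bigl|\frac{n_t(R_k)}k-q(t)\Bigr|+1-\sum_{k\le k_0}w_k .
\]
As $k_0\to\infty$, \eqref{blocks} shows that $\sum w_k\to1$ while $w_k\to0$ for each fixed $k$. So the right side tends to zero by \eqref{lln}. The top of a branch $t$ has degree $\deg t+1$ in $T_P$. Together with \eqref{deg} and $\sum q(t)=1$, this gives the following.

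\begin{theo}\label{main}
In every admissible ensemble, and for every rooted plane tree $t$ with $k$ vertices,
\[
\frac{N_t}d\longrightarrow\frac{2\,k!}{(2k+1)!!\,\gamma(t)}\qquad\text{in probability}.
\]
For every $k\ge1$, the proportion of equilibrium points at which exactly $k$ separatrices land converges in probability to $4/(k(k+1)(k+2))$.
\end{theo}

\section{Asymptotic Number of Classes}\label{asymptotic}

For $0<p<1$, let $c_d(p)$ be the least number of combinatorial classes whose total probability is at least $p$. Let $h$ be as in \eqref{h}, and put $h_0=h-\log2=\sum_tq(t)\log|t|$.

\begin{theo}\label{count}
In every admissible ensemble, $c_d(p)\le e^{hd+o(d)}$. If the roots are independent and uniform in the unit disk, then
\[
\lim_{d\to\infty}\frac1d\log c_d(p)=h\qquad\text{for every }p\in(0,1).
\]
\end{theo}

In the two proofs below, $\delta(\eps)$ denotes quantities which tend to zero with $\eps$.

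\subsection{The Upper Bound}
Fix $\eps>0$ and take $k_0$ large. By Theorem \ref{main}, with probability tending to one the total number of blocks and of vertices in no block is at most $\eps d$, and
\[
\sum_{\text{blocks }b}\log\gamma(b)=\sum_{|t|\le k_0}N_t\log|t|\le(h_0+\eps)d .
\]
We count the classes with these properties. Contracting each block to a marked leaf gives a plane tree with at most $\eps d$ vertices. There are at most $e^{\delta(\eps)d}$ choices for this tree and for the numbers $k_i$ of vertices in the blocks. Summing over all ways of filling in the blocks,
\[
\sum\prod_i\frac1{\gamma(b_i)}=\prod_i\frac{(2k_i-3)!!}{k_i!}\le2^d .
\]
So at most $2^de^{(h_0+\eps)d}$ fillings are allowed. The starting corner contributes a factor $2d-2$, and the upper bound follows.

\subsection{The Lower Bound}
The main tool is an exact expression for Lebesgue measure in terms of the residues. It rests on the matrix of differentiation at given nodes, which is classical; see \cite{Cal}.

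\begin{lem}\label{jac}
We have $\displaystyle\det\Bigl(\frac{\partial\log P'(\zeta_j)}{\partial\zeta_k}\Bigr)_{j,k<d}=(-1)^{d-1}\frac{(d-1)!}{P'(\zeta_d)}$.
\end{lem}

\begin{proof}
Consider the full $d\times d$ matrix. Its transpose has diagonal entries $M_{\zeta_j}$ and off-diagonal entries $1/(\zeta_j-\zeta_k)$. This is the matrix of $\partial=d/dz$ on polynomials of degree less than $d$, in the basis $P/(z-\zeta_k)$; the $j$-th coordinate of a polynomial $Q$ in this basis is $Q(\zeta_j)/P'(\zeta_j)$. Since $\partial$ is nilpotent, its adjugate is $(-\partial)^{d-1}$. The required minor is the last diagonal entry of the adjugate, and $\partial^{d-1}(P/(z-\zeta_d))=(d-1)!$.
\end{proof}

Let the roots be independent and uniform in the unit disk. This ensemble is admissible by Theorem \ref{adm} below. For $|z|\le1$ we have $\E\log|z-\zeta_1|=(|z|^2-1)/2$, and the fourth moments are uniformly bounded. By the fourth moment inequality and a union bound, the following holds with probability tending to one.
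\begin{itemize}
\item[(i)] Every $\log r_v$ lies in $I=[-\eps d,(\frac12+\eps)d]$, and some root $v_*$ has $\log r_{v_*}\ge(\frac12-\eps)d$.
\end{itemize}
Take $k_0$ large. Let $B_0$ be the set of tops of branches with at most $k_0$ vertices, and write $k_v$ for the number of vertices in the branch of $v$. Let $B\subset B_0$ consist of the tops which have the largest size in their branch. By \eqref{mean} and Theorem \ref{main}, the following also holds with probability tending to one.
\begin{itemize}
\item[(ii)] $|B_0\setminus B|\le\eps d$ and $\sum_{v\in B}\log k_v\ge(h_0-\eps)d$.
\end{itemize}

We bound the probability that (i) and (ii) hold and $P$ lies in a given class. There are $d!$ ways of numbering the vertices by the indices of the roots, $d$ choices for $v_*$, and at most $e^{\delta(\eps)d}$ choices for $B$. Fix these, say with $v_*=\zeta_d$, and fix also the position of $\zeta_d$.

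By Theorem \ref{DES}, and since the residues add up to zero, the other roots are determined by the numbers $P'(\zeta_j)$, $j<d$. We use their logarithms as coordinates. By Lemma \ref{jac} and (i), Lebesgue measure on $(\zeta_1,\dots,\zeta_{d-1})$ has density at most $e^{-(1-2\eps)d}/(d-1)!^2$ in these coordinates. Each argument ranges over an interval of length $\pi$, because the class prescribes which vertices are sinks.

The vector $(\log r_{\zeta_j})_{j<d}$ lies in $I^{d-1}$, and each $v\in B$ is largest in its branch. Discard the $v\in B$ whose branch contains $v_*$; their numbers $k_v$ are distinct and at most $k_0$. The remaining conditions concern nested or disjoint sets with distinct tops, so they are independent for a uniform point of $I^{d-1}$. Together they have probability $\prod1/k_v\le k_0!\,e^{-(h_0-\eps)d}$.

The density of the roots is $\pi^{-d}$, and integration over $\zeta_d$ gives a factor $\pi$. So the probability in question is at most
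\[
d\cdot d!\cdot e^{\delta(\eps)d}\cdot\frac{e^{-(1-2\eps)d}}{(d-1)!^2}\cdot\Bigl(\bigl(\tfrac12+2\eps\bigr)d\Bigr)^{d-1}\cdot k_0!\,e^{-(h_0-\eps)d}.
\]
By Stirling's formula this is at most $e^{-(h-\delta(\eps))d}$ for large $d$. Hence $c_d(p)\ge(p-o(1))\,e^{(h-\delta(\eps))d}$, which completes the proof of Theorem \ref{count}.\qed

\section{Examples of Admissible Ensembles}\label{examples}

The \emph{Ginibre ensemble} has $p_d\propto\prod_{j<k}|\zeta_j-\zeta_k|^2\,e^{-d\sum|\zeta_j|^2}$. The \emph{Weyl} and \emph{Kostlan polynomials} are $Q=\sum_{j\le d}a_jb_jz^j$, where the $a_j$ are independent standard complex Gaussians, and $b_j^2=d^j/j!$ or $b_j^2=\binom dj$ respectively. In these two cases the law of the roots is invariant under rotations and independent of the argument of $a_d$. So the plane tree of $\dot z=Q(z)$ has the same law as that of the monic polynomial with the same roots. The standard facts about these three ensembles which we use can be found in \cite{HKPV}.

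\begin{theo}\label{adm}
The following are admissible: independent roots with any common probability density on $\C$; the Ginibre ensemble; and the roots of the Weyl and Kostlan polynomials.
\end{theo}

Put $\zeta=\zeta_1$ and $S=\sum_{k\ge2}|\zeta-\zeta_k|^{-2}$. Expanding the logarithm of $F_\zeta(u)/u$ shows that $S/|M|^2\to0$ implies (A1). Note also that (A1) makes the move in (A2) multiply $\prod|\zeta_j-\zeta_k|^2$ by $|F_\zeta(i\theta)/(i\theta)|^2\to1$.

\subsection{Independent Roots}
Let $\mu$ be the density. Its Cauchy transform $m(z)=\int\mu(w)\,dA(w)/(z-w)$ converges absolutely almost everywhere. By \cite[Theorem 1.1]{APR}, if $\phi$ and $\Delta\phi$ are locally integrable, then $\Delta\phi=0$ almost everywhere on $\{\nabla\phi=0\}$. Applied to a logarithmic potential of $\mu$, this gives $m(\zeta)\ne0$ almost surely.

Given $\zeta$, the variables $1/(\zeta-\zeta_k)$ are independent and integrable. So $M/d\to m(\zeta)$, their maximal modulus is $o(d)$, and $S=o(d^2)$. This proves (A1).

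Now fix the other roots. Let $X$ be the set of positions of $\zeta$ at which \eqref{close} holds and $|M|\ge\sqrt d$. The first part of the proof of Lemma \ref{tv} uses only \eqref{close}. It shows that $\sigma$ is injective on $X$ with Jacobian $1+o(1)$, and $\sigma$ moves points by $o(1)$. Therefore $\int_X|\mu\circ\sigma-\mu|\,dA\to0$, uniformly in the other roots. This is clear for continuous functions of compact support, and it follows for $\mu$ by approximation in $L^1$. Markov's inequality gives (A2).

\subsection{The Ginibre Ensemble}
The density $\mu_d$ of $\zeta_1$ is at most $1/\pi$, and that of $(\zeta_1,\zeta_2)$ is at most $2\mu_d\otimes\mu_d$. So the sum of $|\zeta-\zeta_k|^{-1}$ over the roots within distance $\eps$ of $\zeta$ has mean at most $4\eps d$. The empirical measure of the roots converges to the uniform measure on the unit disk, whose Cauchy transform is $\bar z$ in the disk. It follows that $M/d-\bar\zeta\to0$ and $S=o(d^2)$ in probability, which gives (A1). Finally,
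\[
d\bigl(|\zeta+i\theta/M|^2-|\zeta|^2\bigr)=2\Re(i\theta\,d\bar\zeta/M)+o(1)\to0,
\]
which gives (A2).

\subsection{Gaussian Polynomials}
In the Weyl case let $\varphi=|z|^2$ and let $\Omega$ be the unit disk. In the Kostlan case let $\varphi=\log(1+|z|^2)$ and $\Omega=\C$. After multiplication by a constant, $Q$ is a standard Gaussian vector for the norm
\[
\|Q\|^2=\int|Q|^2e^{-d\varphi}\varphi_{z\bar z}\,dA,\qquad\text{and}\qquad p_d\propto\prod_{j<k}|\zeta_j-\zeta_k|^2\,\|P\|^{-2d-2}.
\]
The explicit function $\mathcal K=\E|Q|^2$ satisfies $\mathcal Ke^{-d\varphi}\le(d+1)/\pi$ everywhere. On compact subsets of $\Omega$ it satisfies $\mathcal Ke^{-d\varphi}\sim d/\pi$ and $(\log\mathcal K)_{z\bar z}\sim d\varphi_{z\bar z}$. The probability measure $\mu=\pi^{-1}\varphi_{z\bar z}\,dA$ on $\Omega$ has Cauchy transform $\varphi_z$ in $\Omega$, and the law of $\zeta$ converges to $\mu$. We may therefore restrict $\zeta$ to a compact subset of $\Omega\setminus\{0\}$. The estimates below hold with probability tending to one.

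Put $\Phi=|Q|^2e^{-d\varphi}/d$. Gaussian moments show that $\E\int\Phi^n\varphi_{z\bar z}\,dA$ is bounded for each $n$. The holomorphic function
\[
Q_z(y)=Q(z+y)\,e^{-d\varphi_z(z)y-d\varphi(z)/2}
\]
satisfies $|Q_z(y)|^2\asymp d\,\Phi(z+y)$ for $|y|\le d^{-1/2}$. The sub-mean value inequality with $n=10$ gives $\Phi\le d^{0.2}$ on any fixed compact set. In particular $|Q_\zeta(y)|=O(d^{0.6})$ for $|y|\le d^{-1/2}$.

By the Kac--Rice formula, the law of $Q'(\zeta)$ given $\zeta$ is a complex Gaussian law of variance $\mathcal K(\log\mathcal K)_{z\bar z}\asymp d^2e^{d\varphi(\zeta)}$, biased by the squared modulus. So $|Q_\zeta'(0)|\ge d^{0.9}$. The Schwarz lemma now yields
\[
Q(\zeta+y)=Q'(\zeta)\,y\,e^{d\varphi_z(\zeta)y}\bigl(1+O(d^{0.7}|y|)\bigr)\qquad(|y|\le d^{-1/2}).
\]
Hence $M=d\varphi_z(\zeta)+O(d^{0.7})$, and (A1) holds.

For (A2), let $\nu$ be the probability measure proportional to $\Phi\varphi_{z\bar z}\,dA$. The integral of a bounded function against $\Phi\varphi_{z\bar z}\,dA$ is a Gaussian quadratic form of variance $O(1/d)$. So $\nu\to\mu$ weakly in probability, as in \cite{SZ}. The density of $\nu$ is bounded in $L^4$ in probability, so its Cauchy transform converges to $\varphi_z$ locally uniformly in $\Omega$. The bounds on $\Phi$ and $Q_\zeta$, with $Q_\zeta(0)=0$, also give $\int|z-\zeta|^{-2}d\nu=O(d^{0.2}\log d)$. Thus, with $y=i\theta/M$, the moved polynomial satisfies
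\[
\frac{\|\tilde P\|^2}{\|P\|^2}=1+2\Re\Bigl(y\int\frac{d\nu(z)}{\zeta-z}\Bigr)+|y|^2\int\frac{d\nu(z)}{|\zeta-z|^2}=1+\frac2d\Re(yM)+o(1/d).
\]
Since $\Re(yM)=0$, the factor $\|P\|^{-2d-2}$ changes by $1+o(1)$. This proves (A2) and Theorem \ref{adm}.\qed

\section{Alternative Problems}\label{alternative}

\subsection{Roots on a Curve}
Our results do not cover polynomials with independent identically distributed coefficients, whose roots lie mostly within $O(1/d)$ of the unit circle. Neighboring roots then interact at the scale of the local coordinate, and we expect different frequencies. Polynomials with real coefficients are not covered either, since their roots have no joint density on $\C^d$.

\subsection{Other Measures on Parameter Space}
The upper bound in Theorem \ref{count} is universal, but we have proved the matching lower bound only for Lebesgue measure on roots in a disk. It would be interesting to know whether the growth rate $e^h$ is exact for all the ensembles of Theorem \ref{adm}.

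\begin{thebibliography}{99}
\bibitem{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991), 228--266.
\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac. Critical weak-$L^p$ differentiability of singular integrals. \emph{Rev. Mat. Iberoam.} 36 (2020); arXiv:1810.03924.
\bibitem{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286 (1999), 509--512.
\bibitem{BD} B. Branner and K. Dias. Classification of complex polynomial vector fields in one complex variable. \emph{J. Difference Equ. Appl.} 16 (2010), 463--517.
\bibitem{Cal} F. Calogero. \emph{Classical Many-Body Problems Amenable to Exact Treatments}. Springer, 2001.
\bibitem{CGM} A. Cima, A. Gasull and V. Ma\~nosa. Phase portraits of random planar homogeneous vector fields. arXiv:1911.11441.
\bibitem{Dias} K. Dias. Enumerating combinatorial classes of the complex polynomial vector fields in $\C$. \emph{Ergodic Theory Dynam. Systems} 33 (2013); arXiv:1007.5003.
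\bibitem{DES} A. Douady, F. Estrada and P. Sentenac. Champs de vecteurs polynomiaux sur $\C$. Manuscript, 2005.
\bibitem{EHL} M. Epstein, B. Hanin and E. Lundberg. The lemniscate tree of a random polynomial. arXiv:1806.00521.
\bibitem{Han} B. Hanin. Pairing of zeros and critical points for random polynomials. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1498--1511.
\bibitem{HJ} C. Holmgren and S. Janson. Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees. \emph{Probab. Surv.} 14 (2017), 53--154.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.
\bibitem{Jan} S. Janson. Plane recursive trees, Stirling permutations and an urn model. \emph{Fifth Colloquium on Mathematics and Computer Science} (2008), 541--548; arXiv:0803.1129.
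\bibitem{SZ} B. Shiffman and S. Zelditch. Distribution of zeros of random and quantum chaotic sections of positive line bundles. \emph{Comm. Math. Phys.} 200 (1999), 661--683.
\bibitem{Tom} J. Tomasini. Topological enumeration of complex polynomial vector fields. arXiv:1307.3850.
\end{thebibliography}

\end{document}
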